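\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nS}[1]{\| #1 \|_{\mathcal{S}}}
\newcommand{\nC}[1]{\| #1 \|_{\mathcal{C}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Commutator Estimates for \\
the Dirichlet-to-Neumann Map in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z.~Shen's two commutator estimates for the Dirichlet-to-Neumann map
of a symmetric elliptic system with H\"older continuous coefficients in a Lipschitz domain.
Both follow from one trilinear inequality, which we obtain by inserting an explicit test function
in the first-order system satisfied by the gradient of a solution.
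\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of two $L^2$ estimates of Z.~Shen \cite{Shen} for
$$
[\Lambda, g]f=\Lambda(gf)-g\Lambda(f).
$$
Here $\Lambda$ is the Dirichlet-to-Neumann map of $\mathcal{L}=-\partial_i (A_{ij}(x)\partial_j)$
in a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge 2$.
The indices $i,j$ run from $1$ to $d$ and are summed when repeated.
The coefficients $A=(A_{ij})$ are bounded real $m\times m$ matrices.
We assume throughout that they are elliptic,
\begin{equation}\label{elliptic}
\mu |W|^2\le A_{ij}(x)W_j\cdot W_i\le \mu^{-1}|W|^2
\quad\text{for } x\in\R^d,\ W=(W_1,\dots,W_d)\in(\R^m)^d,
\end{equation}
as well as symmetric and H\"older continuous,
\begin{equation}\label{holder}
A_{ij}^T=A_{ji},\qquad |A(x)-A(y)|\le\tau|x-y|^\lambda ,
\end{equation}
where $\mu>0$, $\tau\ge0$ and $0<\lambda<1$.
Given $f\in H^{1/2}(\partial\Omega;\R^m)$, let $u\in H^1(\Omega;\R^m)$ solve
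\begin{equation}\label{DP}
\mathcal{L}(u)=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega .
\end{equation}
Then $\Lambda(f)\in H^{-1/2}(\partial\Omega;\R^m)$ is the conormal derivative of $u$; that is,
\begin{equation}\label{DN}
\langle \Lambda(f),\varphi\rangle=\int_\Omega A_{ij}\partial_j u\cdot\partial_i\varphi\,dx
\qquad\text{for all }\varphi\in H^1(\Omega;\R^m).
\end{equation}
The two results to be proved are Theorems 1.1 and 1.2 of \cite{Shen}.

\begin{thm}\label{main-1}
Suppose that $\Omega$ is a bounded Lipschitz domain and that $A$ satisfies \eqref{elliptic}--\eqref{holder}.
There is a constant $C=C(A,\Omega)$ such that
$$
\|[\Lambda,g]f\|_{L^2(\partial\Omega)}\le C\,\|g\|_{C^{0,1}(\partial\Omega)}\|f\|_{L^2(\partial\Omega)}
$$
whenever $f:\partial\Omega\to\R^m$ and $g:\partial\Omega\to\R$ are Lipschitz.
\end{thm}

\begin{thm}\label{main-2}
Let $\Omega$, $A$, $f$ and $g$ be as in Theorem \ref{main-1}, and let $u$ solve \eqref{DP}.
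Then, with $C=C(A,\Omega)$,
$$
\|[\Lambda,g]f\|_{L^2(\partial\Omega)}\le C\,\|g\|_{H^1(\partial\Omega)}\|u\|_{L^\infty(\Omega)} .
$$
\end{thm}

\begin{remark}
The model for Theorem \ref{main-1} is Calder\'on's commutator theorem \cite{Calderon}.
For the Laplacian both theorems are due to Kenig, Lin and Shen \cite{KLS-Green}.
The method of \cite{KLS-Green,Shen} was later carried over to the Stokes system \cite{XZZ}
and to scalar equations in a half-space with transversally independent coefficients \cite{HZ}.
For $L^p$ estimates in $C^{1+\kappa}$ domains, see \cite{EO}.
\end{remark}

\begin{remark}
Apart from textbook facts, we quote only the estimate for the $L^2$ Dirichlet problem,
Theorem \ref{dirichlet} below. It predates \cite{Shen} and is quoted there as well.
No bilinear or commutator estimate is assumed.
\end{remark}

As in \cite{KLS-Green,Shen}, duality and Green's identity lead to integrals of the form
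$\int F\cdot\nabla w\,dx$ with $\mathcal{L}(w)=0$.
These are the subject of Dahlberg's bilinear estimate \cite{Dahlberg}
(see also \cite{Mitrea,Hofmann,Auscher}), and they are the main difficulty.
In \cite{Shen} the boundary is flattened by the Kenig--Stein map and, following \cite{DKPV},
the equation is solved for the second normal derivative of $w$.
This requires differentiable coefficients.
The H\"older case is then reached by comparing $w$ with the solution of a second elliptic system,
by means of weighted estimates for volume potentials and complex interpolation.
Theorem \ref{main-2} takes a further argument, based on the regularity problem for harmonic functions.

One test function replaces all of these steps.
The field $W=\nabla w$ solves the first-order system $\operatorname{curl}W=0$, $\operatorname{div}(AW)=0$.
We keep a square part of this system whose symbol $M(A,\xi)$ is invertible in directions normal to the boundary.
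If $\rho$ is a defining function for the boundary, then testing with
$$
\rho\,\big(M(A,\nabla\rho)^T\big)^{-1}F
$$
formally produces $\int F\cdot\nabla w\,dx$, plus terms that carry the factor $\rho$.
This function is too rough to be admissible, but an approximate inverse is enough.
We therefore smooth $A$ and $\nabla\rho$ \emph{inside the test function only}.
The domain, the equation and the solution are left unchanged, and no second derivative of $w$ appears.

Several ingredients of this argument are known.
Mollifying a Lipschitz graph at the scale of the distance to it is the idea behind the Kenig--Stein map,
and integrating by parts to gain a power of the distance is the basic step in \cite{Dahlberg,DKPV}.
Working with slowly varying coefficients up to a Carleson error is familiar from
the study of the Dirichlet problem; see e.g.\ \cite{KP,DFM}.
For a flat boundary, $M(A,e_d)$ is the auxiliary matrix $\overline{A}$ of
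Auscher, Axelsson and McIntosh \cite{AAM}.
Auscher \cite{Auscher} used it, together with quadratic estimates of Kato type,
to prove the bilinear estimate for transversally independent systems.
Our contribution is the test function and the resulting shorter route to both theorems.

Section 2 fixes the notation and collects the standard tools.
The bilinear estimate is proved in Section 3.
In Section 4 we deduce a trilinear inequality and Theorem \ref{main-1}.
In Section 5 the same inequality gives Theorem \ref{main-2}.
Unless stated otherwise, constants $C$ depend only on $A$ and $\Omega$.

\section{Carleson measures and mollifiers}

We start with the quoted result. For $u$ defined in a bounded Lipschitz domain $U$ and $y\in\partial U$, let
$(u)^*(y)$ be the supremum of $|u(x)|$ over all $x\in U$ with $|x-y|<\alpha_0\operatorname{dist}(x,\partial U)$.
The aperture $\alpha_0$ is any fixed large number.

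\begin{thm}[{\cite{KS}, \cite[Theorem 2.1]{KLS-rates}}]\label{dirichlet}
Assume \eqref{elliptic}--\eqref{holder}. If $u\in H^1(U;\R^m)$ and $\mathcal{L}(u)=0$ in $U$, then
$$
\int_{\partial U}|(u)^*|^2\,d\sigma+\int_U|\nabla u|^2\operatorname{dist}(x,\partial U)\,dx
\le C\int_{\partial U}|u|^2\,d\sigma .
$$
The constant depends only on $d,m,\mu,\lambda,\tau,\alpha_0$, the Lipschitz character of $U$,
and an upper bound for $\operatorname{diam}U$.
\end{thm}

In \cite{KLS-rates} the domain has diameter one and $A$ is periodic.
One reduces to that case by dilating $U$ and modifying $A$ away from $\overline U$.
The solution considered there is the variational one for data in $H^1(\partial U)$,
and the statement above follows by density.

The commutator is linear in $g$, and multiplication by a smooth function is bounded on
$C^{0,1}(\partial\Omega)$ and on $H^1(\partial\Omega)$.
Hence we may decompose $g$ by a partition of unity and work in one coordinate patch.
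After a rigid motion and a dilation depending only on $\Omega$, the setting is as follows.
There is a Lipschitz function $\psi$ on $\R^{d-1}$ such that, with $x=(x',x_d)$ and
$$
t=t(x)=x_d-\psi(x'),\qquad R(z,r)=\{x:\ |x'-z|<r,\ 0<t(x)<r\},
$$
we have $\Omega\cap\{|x'|<4,\ |t|<4\}=R(0,4)$, and $g$ is supported in $\{|x'|<1/4,\ t=0\}$.
We identify $g$ with a compactly supported function of $x'\in\R^{d-1}$.
For a function $\phi$ of $x'$ we write $\nabla\phi=(\nabla_{x'}\phi,0)$,
and $\|\phi\|_p$ denotes its norm in $L^p(\R^{d-1})$.

Let $D=R(0,1)$. For functions $k$ and $F$ on $D$, put
\begin{gather*}
\nS{k}^2=\int_D|k|^2\,\frac{dx}{t},\qquad
\nC{k}^2=\sup_{z\in\R^{d-1},\,r>0}\ \frac{1}{r^{d-1}}\int_{D\cap R(z,r)}|k|^2\,\frac{dx}{t},\\
F^*(z)=\sup\{|F(x)|:\ x\in D,\ |x'-z|<t(x)\},
\end{gather*}
where $\sup\emptyset=0$. The map $x\mapsto(x',t)$ preserves Lebesgue measure.
Thus Carleson's inequality in $\R^d_+$ \cite[Chapter II, \S2.2]{Stein} says that, for continuous $F$,
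\begin{equation}\label{carleson}
\nS{\,|k|\,|F|\,}\le C\,\nC{k}\,\|F^*\|_2 .
\end{equation}
Since $t\approx\operatorname{dist}(x,\partial\Omega)$ in $D$, Theorem \ref{dirichlet} shows that
the solution of \eqref{DP} satisfies
\begin{equation}\label{NS}
\|u^*\|_2+\nS{t\nabla u}\le C\,\|f\|_{L^2(\partial\Omega)} .
\end{equation}

Next, fix a smooth even function $\eta\ge0$, supported in the unit ball of $\R^{d-1}$, with $\int\eta=1$.
The vector-valued kernel $\theta(y)=\big(y\eta,\nabla_y\eta,\operatorname{div}(y\eta)\big)$ has integral zero.
Writing $\eta_s(y)=s^{1-d}\eta(y/s)$, and likewise for other kernels, we define
$$
Pb(x)=(\eta_{t(x)}*b)(x'),\qquad Qb(x)=|(\theta_{t(x)}*b)(x')|\qquad\text{for }x\in D .
$$
The properties of $P$ and $Q$ that we need are classical.

\begin{lemma}\label{mollifier}
Let $b$ be bounded and $\phi$ Lipschitz on $\R^{d-1}$. Then
\begin{gather}
t|\nabla Pb|\le C\,Qb\quad\text{and}\quad|\nabla P\phi-P(\nabla\phi)|\le C\,Q(\nabla\phi)
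\quad\text{a.e.\ in }D,\label{P}\\
\nS{Qb}\le C\|b\|_2\quad\text{and}\quad\sup_D Qb+\nC{Qb}\le C\|b\|_\infty .\label{Q}
\end{gather}
\end{lemma}

\begin{proof}
Since $t$ is Lipschitz, \eqref{P} follows from the chain rule and the formulas
$$
s\nabla_y\eta_s=(\nabla_y\eta)_s,\qquad
s\partial_s\eta_s=-(\operatorname{div}(y\eta))_s,\qquad
\partial_s(\eta_s*\phi)=-\sum_{k<d}(y_k\eta)_s*\partial_k\phi .
$$
The first bound in \eqref{Q} follows from Plancherel's theorem, because
$|\widehat\theta(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. The bound for $\sup Qb$ is clear.
Finally, $Qb$ does not change in $D\cap R(z,r)$ when $b$ is replaced by $b\mathbf{1}_{\{|y-z|<2r\}}$.
Applying the first bound to this function gives the estimate for $\nC{Qb}$.
\end{proof}

\section{Dahlberg's bilinear estimate}

All smoothing errors will be measured by the function
$$
\omega=Q(\nabla\psi)+t^\lambda .
$$
By \eqref{Q} and the convergence of $\int_0^1s^{2\lambda-1}ds$,
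\begin{equation}\label{omega}
\sup_D\omega+\nC{\omega}\le C .
\end{equation}
This section is devoted to the following form of the bilinear estimate.

\begin{thm}\label{bilinear}
Let $w\in H^1(D;\R^m)$ satisfy $\mathcal{L}(w)=0$ in $D$.
Suppose that $F\in H^1_{\rm loc}(D;(\R^m)^d)$ vanishes outside $R(0,3/4)$ and that $F,\ t\nabla F\in L^2(D)$.
Then
\begin{equation}\label{bil}
\left|\int_D F\cdot\nabla w\,dx\right|\le C\int_D\big\{t|\nabla F|+\omega|F|\big\}\,|\nabla w|\,dx .
\end{equation}
\end{thm}

\begin{proof}
For $\xi\in\R^d$, define a linear map $M(A,\xi)$ of $(\R^m)^d$ by
$$
M(A,\xi)W=\big(\xi_dW_1-\xi_1W_d,\ \dots,\ \xi_dW_{d-1}-\xi_{d-1}W_d,\ \xi_iA_{ij}W_j\big).
$$
Then
\begin{equation}\label{system}
\int_D M(A,\nabla\varphi)\nabla w\,dx=0\qquad\text{for every scalar }\varphi\in H^1_0(D).
\end{equation}
Indeed, the first $d-1$ entries vanish because distributional derivatives commute,
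and the last entry vanishes because $\mathcal{L}(w)=0$.

To construct the test function, let $a(x')=A(x',\psi(x'))$ and set
$$
\rho=x_d-P\psi,\qquad N=e_d-P(\nabla\psi),\qquad B=Pa .
$$
Note that $|\rho|\le t+|\psi-P\psi|\le Ct$, $|N|\le C$ and $N_d=1$.
As an average of values of $A$, the tensor $B$ is bounded and satisfies \eqref{elliptic}. Moreover,
\begin{equation}\label{errors}
|\nabla\rho-N|+t|\nabla N|+|A-B|+t|\nabla B|\le C\omega .
\end{equation}
For the first two terms this is \eqref{P}.
For the other two, observe that $|a(y)-A(x)|\le Ct^\lambda$ when $|y-x'|<t$.
Since $\int\eta=1$ and $\int\theta=0$, this gives $|A-B|+Qa\le Ct^\lambda$, and \eqref{P} applies again.

The map $M(B,N)$ has a uniformly bounded inverse. In fact, if $M(B,N)W=V$, then
$$
W_k=V_k+N_kW_d\quad(k<d),\qquad (N_iN_jB_{ij})W_d=V_d-\sum_{k<d}N_iB_{ik}V_k ,
$$
and $N_iN_jB_{ij}\ge\mu|N|^2I\ge\mu I$ by \eqref{elliptic}.
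We may therefore define $\Phi$ by $M(B,N)^T\Phi=F$. By \eqref{errors},
\begin{equation}\label{Phi}
|\Phi|\le C|F|,\qquad t|\nabla\Phi|\le C\big\{t|\nabla F|+\omega|F|\big\}.
\end{equation}

Let $\Phi^\ell$, $1\le\ell\le dm$, be the scalar components of $\Phi$.
The function $\varphi=\rho\Phi^\ell$ vanishes outside $R(0,3/4)$, and both $\nabla\varphi$ and $\varphi/t$ lie in $L^2(D)$.
Cutting off the layer $\{t<\varepsilon\}$ and letting $\varepsilon\to0$ shows that $\varphi\in H^1_0(D)$.
Insert $\varphi$ in the $\ell$th component of \eqref{system} and sum over $\ell$.
Since $M(A,\xi)$ is linear in $\xi$, we get
$$
\int_D\Phi\cdot M(A,\nabla\rho)\nabla w\,dx
=-\sum_\ell\int_D\rho\,\big(M(A,\nabla\Phi^\ell)\nabla w\big)^\ell\,dx .
$$
The integrands on the right are bounded by $Ct|\nabla\Phi||\nabla w|$.
By \eqref{errors}, the integrand on the left differs from
$\Phi\cdot M(B,N)\nabla w=F\cdot\nabla w$ by at most $C\omega|\Phi||\nabla w|$.
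Now \eqref{bil} follows from \eqref{Phi}.
\end{proof}

\begin{remark}
By \eqref{carleson} and \eqref{omega}, the right side of \eqref{bil} is at most
$C\nS{t\nabla w}\{\nS{t\nabla F}+\|F^*\|_2\}$, which is the usual form of Dahlberg's estimate.
Neither the symmetry of $A$ nor Theorem \ref{dirichlet} was used to obtain it.
We keep the form \eqref{bil} because Theorems \ref{main-1} and \ref{main-2}
call for different groupings in the Cauchy--Schwarz inequality.
\end{remark}

\section{A trilinear estimate and Proof of Theorem \ref{main-1}}

Choose a smooth function $0\le\zeta\le1$ with $\zeta=1$ on $[0,1/4]$ and $\zeta=0$ on $[1/2,\infty)$. Set
$$
v=\zeta(t)Pg,\qquad p=\zeta(t)P(\nabla g),\qquad q=P(|g|+|\nabla g|),\qquad\gamma=Q(\nabla g)+\omega q .
$$
The functions $q$ and $\gamma$ are bounded, and $v$ and $p$ vanish outside $R(0,3/4)$.
Since $|\zeta'(t)|\le Ct\le C\omega$ in $D$, it follows from \eqref{P} that
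\begin{equation}\label{vp}
|p|\le q,\qquad|\nabla v-p|+t|\nabla p|+\omega|p|\le C\gamma .
\end{equation}
In particular $v$, extended by zero, is a Lipschitz function in $\Omega$ with boundary values $g$.

\begin{lemma}\label{trilinear}
Let $u$ and $w$ solve \eqref{DP} with data $f$ and $h$ in $H^{1/2}(\partial\Omega;\R^m)$, respectively. Then
\begin{equation}\label{tri}
\big|\langle[\Lambda,g]f,h\rangle\big|
\le C\int_D\big\{tq\,|\nabla u||\nabla w|+\gamma\,|u||\nabla w|+\gamma\,|w||\nabla u|\big\}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We first derive the Green identity used in \cite{KLS-Green,Shen}.
By \eqref{holder} and \eqref{DN} the map $\Lambda$ is symmetric, so that
$\langle[\Lambda,g]f,h\rangle=\langle\Lambda(h),gf\rangle-\langle\Lambda(f),gh\rangle$.
Evaluate these two pairings by \eqref{DN}, with the test functions $vu$ and $vw$.
The terms in which $v$ is not differentiated cancel by symmetry, and we are left with
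$$
\langle[\Lambda,g]f,h\rangle=J(u,w)-J(w,u),\qquad
J(u,w)=\int_D(\partial_iv)\,u\cdot A_{ij}\partial_jw\,dx .
$$
Let $F_j=p_iB_{ij}^Tu$, with $B$ as in Section 3.
By \eqref{errors} and \eqref{vp}, the integrand of $J(u,w)$ differs from $F\cdot\nabla w$
by at most $C\gamma|u||\nabla w|$, and
$$
t|\nabla F|+\omega|F|\le C\big\{tq\,|\nabla u|+\gamma|u|\big\}.
$$
Thus $F$ satisfies the hypotheses of Theorem \ref{bilinear}, and
$$
|J(u,w)|\le C\int_D\big\{tq\,|\nabla u|+\gamma|u|\big\}|\nabla w|\,dx .
$$
Adding the same bound with $u$ and $w$ interchanged gives \eqref{tri}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
By \eqref{Q} and \eqref{omega}, we have $\sup_Dq+\nC{\gamma}\le C\|g\|_{C^{0,1}(\partial\Omega)}$.
The Cauchy--Schwarz inequality bounds the integral in \eqref{tri} by
$$
\big(\sup_Dq\big)\,\nS{t\nabla u}\nS{t\nabla w}+\nS{\gamma u}\nS{t\nabla w}+\nS{\gamma w}\nS{t\nabla u}.
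$$
Apply \eqref{carleson} with $k=\gamma$, and then \eqref{NS} to $u$ and $w$. This yields
$$
\big|\langle[\Lambda,g]f,h\rangle\big|
\le C\,\|g\|_{C^{0,1}(\partial\Omega)}\|f\|_{L^2(\partial\Omega)}\|h\|_{L^2(\partial\Omega)} .
$$
Since $H^{1/2}(\partial\Omega)$ is dense in $L^2(\partial\Omega)$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main-2}}

This time the Carleson measure is supplied by $u$ rather than by $g$.
The next lemma is standard and is also used in \cite{Shen}; we include its proof.

\begin{lemma}\label{bounded}
If the solution $u$ of \eqref{DP} is bounded, then $\nC{t\nabla u}\le C\|u\|_{L^\infty(\Omega)}$.
\end{lemma}

\begin{proof}
Since $D=R(0,1)$, it suffices to consider boxes $R(z,r)$ that meet $D$ and have $r\le1$.
Then $U=R(z,2r)\subset R(0,4)\subset\Omega$.
The Lipschitz character of $U$ is controlled by $d$ and $\|\nabla\psi\|_\infty$,
and $t\le C\operatorname{dist}(x,\partial U)$ in $R(z,r)$.
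Theorem \ref{dirichlet}, applied in $U$, gives
\[
\int_{R(z,r)}t|\nabla u|^2\,dx\le C\int_{\partial U}|u|^2\,d\sigma
\le Cr^{d-1}\|u\|^2_{L^\infty(\Omega)} .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-2}]
We may assume that $u$ is bounded.
The function $q^*$ is at most a constant times the Hardy--Littlewood maximal function of $|g|+|\nabla g|$.
Together with \eqref{Q}, and \eqref{carleson} for $k=\omega$, this shows that
$$
\|q^*\|_2+\nS{\gamma}\le C\|g\|_{H^1(\partial\Omega)} .
$$
We now bound the integral in \eqref{tri} by
$$
\nS{q\,t\nabla u}\nS{t\nabla w}+\|u\|_{L^\infty(\Omega)}\nS{\gamma}\nS{t\nabla w}
+\nS{\gamma}\nS{\,|w|\,t\nabla u}.
$$
Apply \eqref{carleson} with $k=t\nabla u$, then Lemma \ref{bounded}, and finally \eqref{NS} to $w$. We obtain
$$
\big|\langle[\Lambda,g]f,h\rangle\big|
\le C\,\|g\|_{H^1(\partial\Omega)}\|u\|_{L^\infty(\Omega)}\|h\|_{L^2(\partial\Omega)},
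$$
and the theorem follows by duality.
\end{proof}

\end{document}
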